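\documentclass[12pt]{amsart}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\hC{\widehat{\mathcal C}}
\newcommand\hl{{\widehat\lambda}}
\newcommand\hp{{\widehat\pi}}
\newcommand\hT{{\widehat T}}

\begin{document}

\title{Cherry flows and full families of GIETs from a single fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marchese and Palmisano built families of smooth surface flows in which any Keane interval exchange transformation with given combinatorics is realized, up to semi-conjugacy, by a Cherry flow. They deduce this from a Full Family Theorem for generalized interval exchange transformations (GIETs) with flat pieces. We give short proofs of both results and remove their assumption on the Rauzy class. The Thurston map is made to act on all non-decreasing functions of the interval. It has a fixed point by Tychonoff's theorem, and the Keane property forces this fixed point to be a right inverse of a semi-conjugacy.
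\end{abstract}

\maketitle

\section{Introduction}

Cherry \cite{Cherry} discovered flows on the torus which have a sink, a saddle and non-trivial recurrent orbits. Their return maps are monotone circle maps with a flat interval. To prescribe the rotation number of such a map, it is enough to vary one parameter and use the intermediate value theorem. In higher genus the rotation becomes an interval exchange transformation (IET), and several parameters must be tuned at once.

Marchese and Palmisano \cite{MP2} solved this problem with a Full Family Theorem, which extends their earlier theorem for invertible maps \cite{MP1}. They approximate the given IET by periodic ones along its Rauzy path. Each approximation is realized by a fixed point of a Thurston map on finite configurations. This needs a retraction onto the closure of the configuration space and an analysis of its boundary, which works when the Rauzy class contains a cyclic permutation. A limit is then taken, using continuity and compactness properties of the Rauzy induction. A remark in \cite{MP1}, credited to Fougeron and Ghazouani, outlines another way to realize finite paths, by renormalizing the whole family.

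Here we pull back the whole interval, with the given IET itself as the model. A configuration is then a non-decreasing function. For pointwise convergence these functions form a compact convex set, on which the Thurston map is continuous, so there is a fixed point. The set where this function is locally constant is open and invariant, and the Keane property shows that it is empty. Inverting the function gives the semi-conjugacy. No renormalization or approximation is involved, and no cyclic permutation is needed. The construction of the flows becomes shorter too, because we only have to control the singular values of the return map.

The use of Thurston's pull-back for GIETs, with the parameter read from the singular values, comes from \cite{MP1,MP2}. So does the plan of inserting a sink and a saddle in a translation flow and splitting one letter in two. Pull-backs of the whole interval were considered for piecewise monotone maps in \cite[\S~3]{Problems} and \cite{Milnor}, where the question is the convergence of the iteration. Expansion outside the flat interval is a feature of the classical example on the torus, see \cite[Chapter~4]{PdM}.

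\subsection{Keane IETs and flat pieces}

Let $\cA$ be a set of $d\geq2$ letters. A combinatorial datum $\pi=(\pi_t,\pi_b)$ consists of two bijections $\cA\to\{1,\dots,d\}$, the top and the bottom order. It is \emph{admissible} if for no $1\leq k<d$ the first $k$ letters of the two orders form the same set. Let $\Delta^d$ be the open simplex of positive vectors in $\RR^\cA$ with sum $1$. For $\lambda\in\Delta^d$, the IET $T=T(\pi,\lambda)$ cuts $[0,1)$ into right-open intervals of lengths $\lambda_\alpha$, listed in the top order, and translates them into the bottom order.

Let $S^t,S^b\subset(0,1)$ be the sets of the $d-1$ cut points before and after the exchange. We call $T$ a \emph{Keane IET} if $T^n(S^b)\cap S^t=\emptyset$ for all $n\geq0$. By Keane's theorem \cite{Keane}, applied to $T$ and $T^{-1}$, all forward and all backward orbits of such a map are dense.

An \emph{IET with a flat piece} over $\pi$ is a map $T(\pi,\lambda)\circ g$, where $g$ is a continuous self-map of $[0,1)$ which is constant on one non-trivial closed interval, strictly increasing elsewhere, and the identity outside a subinterval of one exchanged interval.

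\subsection{Cherry flows in any genus}

The vector field
$$
Z(x,y):=(-x,y^2-1)
$$
has a sink at $(0,-1)$ and a saddle at $(0,1)$, joined by a vertical orbit. A \emph{saddle-sink node} of a vector field $Y$ is a pair of zeros lying in a chart where $Y$ is the restriction of $Z$ to the ball $B(0,4)$. Suppose that $Y$ has one such node and finitely many other zeros, of negative index. As in \cite{MP2}, we say that $Y$ generates a \emph{Cherry flow} if the vertical orbit of the node is the only orbit going from a zero to a zero. We write $\cH(\pi)$ for the set of translation surfaces which are suspensions of IETs with datum $\pi$.

The next statement is Theorem~1.1 of \cite{MP2}, without the assumption on the Rauzy class.

\begin{theorem}
\label{ThmCherry}
For any admissible $\pi$ there are surfaces $X_\hl\in\cH(\pi)$ and $C^\infty$ vector fields $Y_\hl$ on them, parametrized by $\hl\in\Delta^{d+1}$, with the properties below.
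\begin{enumerate}
\item
The zeros of $Y_\hl$ are a saddle-sink node and a zero of index $-k$ at each conical point of angle $2\pi(k+1)$, $k\geq1$.
\item
The first return map of $Y_\hl$ to a horizontal segment is $C^\infty$ on its domain, and extends to an IET with a flat piece $f_\hl:[0,1)\to[0,1)$ over $\pi$.
\item
For any Keane IET $T$ with datum $\pi$ there is $\hl$ such that $Y_\hl$ generates a Cherry flow and
\begin{equation}
\label{EqStrict}
h\circ f_\hl=T\circ h
\end{equation}
for a continuous non-decreasing surjection $h:[0,1)\to[0,1)$.
\end{enumerate}
\end{theorem}

Thus the branches of $f_\hl$ are smooth except at the two ends of the flat interval. Smoothness at these two points is also asserted in \cite{MP2}, but it is incompatible with the model $Z$. Appendix~\ref{AppSmooth} explains this, and gives a variant with $C^\infty$ branches in which the chart of the node is only a homeomorphism.

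\subsection{The Full Family Theorem}

We describe GIETs and their degenerations together, using closed intervals. An element $f$ of $\hC(\pi)$ consists of the following data.
\begin{itemize}
\item
Two subdivisions of $[0,1]$ into consecutive intervals $I^t_\alpha=[u^t_\alpha,v^t_\alpha]$ and $I^b_\alpha=[u^b_\alpha,v^b_\alpha]$, listed in the top and in the bottom order respectively. They may be single points.
\item
Branches $f_\alpha:I^t_\alpha\to I^b_\alpha$. Each is constant on an interval $[u^t_\alpha,j_\alpha]$, possibly a point, and is an increasing homeomorphism of $[j_\alpha,v^t_\alpha]$ onto $I^b_\alpha$. The inverse of this homeomorphism is denoted by $f_\alpha^{-1}$.
\end{itemize}
We write $I^t_\alpha(f)$, $j_\alpha(f)$ and so on when needed. Convergence in $\hC(\pi)$ means Hausdorff convergence of the graph of each branch, together with convergence of each $j_\alpha$. If no $I^b_\alpha$ is a point, then $f$ is a \emph{GIET}, and we view it as the self-map of $[0,1)$ equal to $f_\alpha$ on $[u^t_\alpha,v^t_\alpha)$.

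\begin{definition}
\label{DefFull}
A \emph{full family} over $\pi$ is a continuous map $\lambda\mapsto f_\lambda$ from $\overline{\Delta^d}$ to $\hC(\pi)$ such that $\lambda\mapsto\big(|I^b_\alpha(f_\lambda)|\big)_{\alpha\in\cA}$ is a homeomorphism of $\overline{\Delta^d}$ sending $\Delta^d$ onto itself.
\end{definition}

This follows from Points (1) and (3) of \cite[Definition~1.3]{MP2}. Point (2) of that definition is not needed.

A GIET $f$ is \emph{semi-conjugate} to an IET $T$ if there is a continuous non-decreasing surjection $h:[0,1]\to[0,1]$ such that, for every $\alpha$,
\begin{equation}
\label{EqSemi}
h\big(I^t_\alpha(f)\big)=I^t_\alpha(T)
\quad\text{and}\quad
h\circ f_\alpha=T_\alpha\circ h\ \text{ on }I^t_\alpha(f).
\end{equation}
This gives $h\circ f=T\circ h$ on all of $[0,1)$, unless $h$ collapses an interval ending at some $v^t_\alpha(f)$. We exclude such intervals for the flows of Theorem~\ref{ThmCherry}. In a general full family they can be unavoidable (Appendix~\ref{AppDenjoy}), so the semi-conjugacy in \cite[Theorem~1.5]{MP2} has to be read branch by branch. The argument given there aims at the equality of the Rauzy paths, which we prove as well; the definition is recalled in \S~\ref{SecEndFull}.

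\begin{theorem}
\label{ThmFull}
Let $(f_\lambda)$ be a full family over an admissible $\pi$, and let $T$ be a Keane IET with datum $\pi$. For some $\lambda\in\Delta^d$ the GIET $f_\lambda$ is semi-conjugate to $T$ and has the same Rauzy path as $T$.
\end{theorem}

\subsection{Content of this paper}

Theorem~\ref{ThmFull} is proved in \S~\ref{SecThurston}. In \S~\ref{SecModel} we put a saddle-sink node in a flow box, and in \S~\ref{SecFlows} we insert the box in a translation surface and prove Theorem~\ref{ThmCherry}. The appendices justify the two comments made above on the statements, and are not used in the proofs.

\section{The Thurston map: proof of Theorem~\ref{ThmFull}}
\label{SecThurston}

Fix $T$ and $(f_\lambda)$ as in Theorem~\ref{ThmFull}. After a change of parameter we have $|I^b_\alpha(f_\lambda)|=\lambda_\alpha$.

\subsection{Configurations and the fixed point}

A \emph{configuration} is a non-decreasing function $q:[0,1]\to[0,1]$, not necessarily continuous, with $q(0)=0$ and $q(1)=1$. We give the set $\cO$ of configurations the topology of pointwise convergence. It is convex, and it is compact because it is closed in the product $[0,1]^{[0,1]}$.

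For $q\in\cO$ define $\lambda(q)\in\overline{\Delta^d}$ by
$$
\lambda(q)_\alpha:=q\big(v^b_\alpha(T)\big)-q\big(u^b_\alpha(T)\big),
$$
and put $f:=f_{\lambda(q)}$. Then $q$ sends the endpoints of $I^b_\alpha(T)$ to those of $I^b_\alpha(f)$. The \emph{Thurston map} $\Theta$ is defined by $\Theta q(1):=1$ and
\begin{equation}
\label{EqTheta}
\Theta q(s):=
\begin{cases}
u^t_\alpha(f)&\text{if }s=u^t_\alpha(T),\\
f_\alpha^{-1}\big(q(Ts)\big)&\text{if }u^t_\alpha(T)<s<v^t_\alpha(T).
\end{cases}
\end{equation}

\begin{lemma}
\label{LemFixed}
The map $\Theta$ sends $\cO$ to itself and has a fixed point.
\end{lemma}

\begin{proof}
On $[u^t_\alpha(T),v^t_\alpha(T))$ the function $\Theta q$ is non-decreasing with values in $I^t_\alpha(f)$. The top intervals of $T$ and of $f$ come in the same order, so $\Theta q\in\cO$.

The point $(f_\lambda)_\alpha^{-1}(y)$ is the only $x\geq j_\alpha(f_\lambda)$ such that $(x,y)$ lies on the graph of $(f_\lambda)_\alpha$. These conditions define a compact set of triples $(\lambda,y,x)$, so $x$ is a continuous function of $(\lambda,y)$. Hence, for each $s$, the number $\Theta q(s)$ is a continuous function of finitely many values of $q$. Therefore $\Theta$ is continuous.

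By Tychonoff's theorem \cite{Tychonoff}, a continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point. We apply it to $\cO\subset\RR^{[0,1]}$.
\end{proof}

From now on $q=\Theta q$ and $f=f_{\lambda(q)}$. By Equation~\eqref{EqTheta}, $q$ also sends the endpoints of $I^t_\alpha(T)$ to those of $I^t_\alpha(f)$, and
\begin{equation}
\label{EqIntertwine}
f_\alpha\circ q=q\circ T_\alpha\quad\text{on the closed interval }I^t_\alpha(T).
\end{equation}

\begin{lemma}
\label{LemStrict}
The fixed point $q$ is strictly increasing.
\end{lemma}

\begin{proof}
Let $U\subset(0,1)$ be the open set of points near which $q$ is constant, and suppose that $U\neq\emptyset$. Near a point $s\in(0,1)\setminus S^t$ the map $T$ is a translation and $q=f_\alpha^{-1}\circ q\circ T$, with $f_\alpha^{-1}$ injective. So for such a point
$$
s\in U\iff Ts\in U.
$$
Take any $s\in(0,1)$. By the Keane property, either its forward orbit avoids $S^t$ or its backward orbit avoids $S^b$. Since $T$ maps $(0,1)\setminus S^t$ onto $(0,1)\setminus S^b$, the equivalence applies at every step of this half-orbit. The half-orbit is dense, so it meets $U$, and therefore $s\in U$. Thus $q$ equals a constant $a$ on $(0,1)$, and Equation~\eqref{EqIntertwine} gives $f_\alpha(a)=a$ for all $\alpha$.

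Let $\alpha$ be the last letter in the bottom order. By admissibility $v^t_\alpha(T)\in(0,1)$, and Equation~\eqref{EqIntertwine} at this point reads $f_\alpha(a)=1$. In the same way $f_\beta(a)=0$ for the first letter $\beta$ in the bottom order. So $a=1$ and $a=0$, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem~\ref{ThmFull}}
\label{SecEndFull}

Lemma~\ref{LemStrict} gives $\lambda(q)\in\Delta^d$. Set
$$
h(x):=\sup\{s:q(s)\leq x\}.
$$
This function is non-decreasing and $h(q(s))=s$, so it is onto $[0,1]$ and hence continuous. It maps the top and bottom intervals of $f$ onto those of $T$. The two maps $h$ and $T_\alpha^{-1}\circ h\circ f_\alpha$ from $I^t_\alpha(f)$ to $I^t_\alpha(T)$ are non-decreasing, and by Equation~\eqref{EqIntertwine} both send $q(s)$ to $s$. If their values at some $x$ were different, any $s$ strictly between the two values would satisfy both $x<q(s)$ and $x>q(s)$. So they coincide, which is Equation~\eqref{EqSemi}.

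Finally we compare the Rauzy paths. Let $\alpha$ and $\beta$ be the last letters in the top and in the bottom order. A Rauzy step replaces a GIET by its first return to $[0,\max\{u^t_\alpha,u^b_\beta\})$. It has bottom type if $u^b_\beta<u^t_\alpha$, top type if $u^b_\beta>j_\alpha$, and is undefined otherwise. The Rauzy path records the successive types, and it is infinite for a Keane IET \cite{Yoccoz}.

If $T$ has bottom type then so has $f$, because $q$ is strictly increasing and matches the endpoints. If $T$ has top type, then $s:=u^b_\beta(T)$ is interior to $I^t_\alpha(T)$ and $f_\alpha(q(s))=q(Ts)>u^b_\alpha(f)$. So $u^b_\beta(f)=q(s)>j_\alpha(f)$ and $f$ has top type. The relation $f\circ q=q\circ T$ passes to the first return maps. It also shows that $q$ matches the only new endpoint, which is $f_\alpha(u^b_\beta)$ or $f_\beta^{-1}(u^t_\alpha)$. By induction the two paths agree. \qed

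\section{A flow box with a saddle-sink node}
\label{SecModel}

\begin{lemma}
\label{LemBox}
There are a $C^\infty$ vector field $W$ on $\RR^2$, a number $c\in(0,5)$ and a continuous odd function $g:\RR\to\RR$ with the properties below.
\begin{enumerate}
\item
$W=Z$ on $[-4,4]^2$ and $W=(0,1)$ outside a compact subset of $(-6,6)^2$. The only zeros of $W$ are $(0,\pm1)$, and $\{0\}\times(1,\infty)$ is an orbit.
\item
The orbit of $(x,-6)$ reaches the line $y=6$ if and only if $|x|>c$, and then it does so at $(g(x),6)$.
\item
$g=0$ on $[-c,c]$ and $g(x)=x$ for $|x|\geq5$. For $|x|>c$ the function $g$ is $C^\infty$ and $g'\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (I): the node.} Take a smooth $\varphi:\RR^2\to[0,1]$, even in $x$, equal to $1$ on $[-4,4]^2$ and supported in $(-5,5)^2$. The field $\varphi Z+(1-\varphi)(0,1)$ has equations
$$
\dot x=-\varphi x,\qquad \dot y=1+\varphi\cdot(y^2-2).
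$$
At a zero we have $\varphi>0$, hence $x=0$, and also $|y|<2$. So the zeros are those of $Z$. The axis $x=0$ is invariant, and by symmetry it is enough to study $x>0$.

Along the backward orbit of a point with $0<x<5$, the abscissa is multiplied by $\exp\int\varphi\,dt$ and stays below $5$. Hence $\int_{-\infty}^0\varphi\,dt<\infty$. Since $\dot y\geq1-2\varphi$, we get $y\to-\infty$ as $t\to-\infty$. Moreover $\dot y=1$ for $|y|\geq5$, so an orbit meets each line $y=\pm5$ at most once, and transversally. Thus following orbits backwards from $y=5$ to $y=-5$ defines an injective local diffeomorphism $\psi$ on $(0,\infty)$, equal to the identity on $[5,\infty)$. Its image is an interval $(c,\infty)$ with $c<5$. Let $g_0:(c,\infty)\to(0,\infty)$ be its inverse.

For $0<\delta<1$ the orbit of $(1,1+\delta)$ reaches $y=2$ at the abscissa
\begin{equation}
\label{EqDulac}
D(\delta)=\exp\Big(-\int_{1+\delta}^2\frac{dy}{y^2-1}\Big)=\sqrt{\frac{3\delta}{2+\delta}}.
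\end{equation}
Let $A$ be the transition map from $y=2$ to $y=5$ along the axis, and let $B$ be the one from $y=-5$ to $x=1$ along the orbit of $(1,1)$. Both are local diffeomorphisms, and $\psi=B^{-1}\circ D^{-1}\circ A^{-1}$ to the right of $0$. It follows that $c=B^{-1}(0)>0$, that $g_0=A\circ D\circ B$ to the right of $c$, and that $g_0'(x)\to+\infty$ as $x\downarrow c$.

\emph{Part (II): expansion.} Choose $\varepsilon\in(0,5-c)$ such that $x-g_0(x)$ is positive and decreasing on $(c,c+\varepsilon]$. Let $\theta$ be smooth and non-increasing, equal to $1$ near $c$ and to $0$ beyond $c+\varepsilon$. For $x>c$ set
$$
g(x):=x-\theta(x)\big(x-g_0(x)\big).
$$
The subtracted term is non-increasing, so $g'\geq1$. Extend $g$ by $0$ on $[0,c]$ and then to an odd function. The diffeomorphism $g\circ\psi$ of $(0,\infty)$ is the identity near $0$ and on $[5,\infty)$, so it extends to an odd diffeomorphism $\kappa$ of $\RR$. Take a smooth $\sigma:[5,6]\to[0,1]$ equal to $0$ near $5$ and to $1$ near $6$. In the strip $5\leq y\leq6$, replace the field $(0,1)$ by the velocity field of the curves
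$$
y\mapsto\big((1-\sigma(y))x+\sigma(y)\kappa(x),\,y\big),\qquad x\in\RR.
$$
The resulting field $W$ has transition map $\kappa\circ g_0=g$, as required.
\end{proof}

\section{Construction of the flows}
\label{SecFlows}

Choose any letter $\chi$, and replace it in both orders by two consecutive letters $\chi_L,\chi_R$. This gives an admissible datum $\hp$ over $d+1$ letters. For $\hl\in\Delta^{d+1}$, let $\lambda\in\Delta^d$ be obtained by merging $\hl_{\chi_L}$ and $\hl_{\chi_R}$ into their sum. Put
$$
T_\lambda:=T(\pi,\lambda),\qquad
x_0:=u^t_\chi(T_\lambda)+\hl_{\chi_L},\qquad
r:=\frac1{100}\prod_\alpha\hl_\alpha.
$$

\subsection{The surfaces and the vector fields}

We use Masur's suspension \cite{Masur,Yoccoz}. Concatenate the vectors $\big(\lambda_\alpha,\pi_b(\alpha)-\pi_t(\alpha)\big)$ once in the top order and once in the bottom order. We get two broken lines from $(0,0)$ to $(1,0)$. By admissibility the intermediate vertices have height at least $1$ on the first line and at most $-1$ on the second. The two lines bound a polygon $P$, and gluing by translation the sides with the same letter gives a surface $X_\hl\in\cH(\pi)$. Its vertical flow has return map $T_\lambda$ on the segment $\Sigma:=(0,1)\times\{0\}$.

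Let $\Phi(x,y):=(x_0+rx,\,7r+ry)$ and
$$
Q:=\Phi\big([-6,6]^2\big)=[x_0-6r,x_0+6r]\times[r,13r].
$$
The point $x_0$ is at distance at least $100r$ from the ends of $I^t_\chi(T_\lambda)$, and the upper boundary of $P$ has height at least $\min\{x,1-x\}$ over $x$. So $Q$ lies in the interior of $P$, above the interior of $I^t_\chi(T_\lambda)$.

Consider the field equal to $\Phi_*W$ on $Q$ and to $(0,r)$ elsewhere. It is smooth on $X_\hl$ away from the vertices. Near a vertex of total angle $2\pi(k+1)$ there is a complex coordinate $z$ with $dx+i\,dy=z^kdz$, in which the field is $\dot z=irz^{-k}$. Multiply the field by a smooth function which is positive away from the vertices, equals $1$ on $Q$, and equals $|z|^{2k}$ near each vertex. The product $Y_\hl$ reads $\dot z=ir\bar z^k$ near the vertex, so it is smooth there and has index $-k$. This proves Point (1) of Theorem~\ref{ThmCherry}.

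\subsection{The family of first return maps}

By Lemma~\ref{LemBox}, the first return of $Y_\hl$ to $\Sigma$ is
\begin{equation}
\label{EqReturn}
f_\hl(x):=T_\lambda\Big(x_0+r\,g\Big(\frac{x-x_0}{r}\Big)\Big).
\end{equation}
The points which do not return are the cut points of $T_\lambda$ and those of $[x_0-cr,x_0+cr]$.\footnote{Here orbits are stopped at all vertices of $P$, including those of angle $2\pi$. The latter can be made into zeros of index $0$ by using the factor $|z|^2$, with no change in the proof.} At all other points $f_\hl$ is smooth, with $f_\hl'\geq1$. Equation~\eqref{EqReturn} defines an IET with a flat piece on all of $[0,1)$, which proves Point (2).

Cutting $I^t_\chi(T_\lambda)$ at $x_0-cr$ makes $f_\hl$ a GIET over $\hp$, with $j_{\chi_R}=x_0+cr$. Since $f_\hl(x_0-cr)=T_\lambda(x_0)$, its bottom intervals have lengths exactly $\hl_\alpha$. For $\hl\in\partial\Delta^{d+1}$ put $f_\hl:=T(\hp,\hl)$, meaning the element of $\hC(\hp)$ whose branches are translations between intervals of lengths $\hl_\alpha\geq0$.

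On the open simplex $\hl\mapsto f_\hl$ is continuous by Equation~\eqref{EqReturn}. The graphs of the branches of $f_\hl$ and the points $j_\alpha$ are within $5r$ of those of $T(\hp,\hl)$, and $r\to0$ at the boundary. So the map is continuous on the closed simplex, and it is a full family.

\subsection{End of the proof of Theorem~\ref{ThmCherry}}
\label{SecEndCherry}

Let $T$ be a Keane IET with datum $\pi$. Cut $I^t_\chi(T)$ at an interior point outside the countable set $\bigcup_{n\in\ZZ}T^n(S^t\cup S^b)$. As $T$ has no periodic points, the same map becomes a Keane IET $\hT$ with datum $\hp$. Theorem~\ref{ThmFull} gives $\hl\in\Delta^{d+1}$ and a semi-conjugacy $h$ from $f:=f_\hl$ to $\hT$.

Fix a bottom cut point $s$ of $\hT$, and consider the pairwise disjoint intervals $K_n:=h^{-1}(T^ns)$, $n\geq0$. By the Keane property, $T^ns$ is interior to some $I^t_\alpha(\hT)$. By Equation~\eqref{EqSemi}, $h$ sends $j_\alpha(f)$ and $v^t_\alpha(f)$ to the ends of this interval. Therefore
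\begin{equation}
\label{EqFibres}
K_n\subset\big(j_\alpha(f),v^t_\alpha(f)\big)
\quad\text{and}\quad
f(K_n)\subset K_{n+1}.
\end{equation}
In particular every point of $K_n$ returns to $\Sigma$.

\emph{The flow is a Cherry flow.} Consider an orbit coming out of a zero, other than the one from the saddle to the sink. It is either the upper unstable separatrix of that saddle, or it rises from a lower vertex of $P$. In both cases it meets $\Sigma$ at a bottom cut point $x$ of $f$, which in the first case is $T_\lambda(x_0)=u^b_{\chi_R}(f)$. By Equation~\eqref{EqFibres} with $s=h(x)$, the orbit returns to $\Sigma$ forever, and $h(f^nx)=T^ns$ is a dense sequence. So the orbit crosses a compact part of $\Sigma$ infinitely often and does not tend to a zero.

\emph{Equation~\eqref{EqStrict} holds on all of $[0,1)$.} Since $f'\geq1$ on $K_n$, the lengths of the disjoint intervals $K_n$ do not decrease. Hence $K_0$ is a point, for every bottom cut point $s$. Suppose that $h$ is constant on an interval $[x,v^t_\alpha(f)]$ with $u^t_\alpha(f)\leq x<v^t_\alpha(f)$. By Equation~\eqref{EqSemi} it is constant on the non-trivial interval $[f_\alpha(x),v^b_\alpha(f)]$. Its value $v^b_\alpha(\hT)$ there cannot be a bottom cut point. So $\alpha$ is last in the bottom order and $h$ is constant near $1$. The same argument now applies to the last letter of the top order, which must then be last in both orders. This contradicts admissibility.

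Thus $h$ maps each $[u^t_\alpha(f),v^t_\alpha(f))$ onto $[u^t_\alpha(\hT),v^t_\alpha(\hT))$, and Equation~\eqref{EqSemi} becomes Equation~\eqref{EqStrict}. This proves Point (3). \qed

\appendix

\section{Regularity at the ends of the flat interval}
\label{AppSmooth}

Suppose that a field equals $Z$ in a smooth chart. A transition map which follows a stable separatrix of the saddle and then its upper unstable separatrix has the form $A\circ D\circ B$, where $A$ and $B$ are local diffeomorphisms and $D$ is given by Equation~\eqref{EqDulac}. As $D(\delta)\sim\sqrt{3\delta/2}$, its derivative tends to infinity at the stable separatrix. This applies also to the field of \cite[\S~7]{MP2}, so Corollary~7.6 there fails at the two ends of the flat interval.

One does get $C^\infty$ branches if the chart of the node is only required to be a topological conjugacy of flows. Let $p$ be a smooth function with the same sign as $y^2-1$, equal to $y^2-1$ outside $(0,2)$ and to $(y-1)^3$ near $1$. Match at equal times the solutions of $\dot y=y^2-1$ and $\dot y=p(y)$ starting at $0$, and likewise those starting at $2$. This gives a homeomorphism $\eta$ of $\RR$, equal to the identity outside $(0,2)$, which conjugates the two equations. Then $(x,y)\mapsto(x,\eta(y))$ preserves $[-4,4]^2$ and conjugates $Z$ to $(-x,p(y))$.

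Use the latter field in Part (I) of the proof of Lemma~\ref{LemBox}, where now $\dot y\geq1-C\varphi$ for some constant $C$. Omit Part (II) and take $g=g_0$. For small $\delta$ the function $D(\delta)$ is now a constant multiple of $e^{-1/(2\delta^2)}$, so $g$ is $C^\infty$ on $\RR$, with $g'>0$ for $|x|>c$. The inequality $g'\geq1$ was used only in the last step of \S~\ref{SecEndCherry}. Hence Theorem~\ref{ThmCherry} holds for this node, with $C^\infty$ fields and $C^\infty$ branches, and with the semi-conjugacy in the sense of Equation~\eqref{EqSemi}.

\section{On the definition of semi-conjugacy}
\label{AppDenjoy}

Identify the circle with $[0,1)$. Let $F$ be a Denjoy homeomorphism with $0$ in the interior of a wandering interval, and let $T$ be the irrational rotation with the same rotation number. Write $F=\kappa+a_0 \bmod 1$, where $a_0=F(0)$ and $\kappa$ is an increasing homeomorphism of $[0,1]$. The maps $f_a:=\kappa+a\bmod 1$, $0<a<1$, form a full family over two letters, also in the sense of \cite{MP2}.

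Suppose that $h\circ f_a=T\circ h$ for a continuous non-decreasing surjection $h:[0,1)\to[0,1)$. Then $f_a$ has the rotation number of $T$. The rotation number is monotone in $a$, and strictly so at irrational values \cite[\S~11.1]{KH}, hence $f_a=F$. The map $h$ must collapse the wandering interval around $0$, so it is constant near $1$ and is not onto $[0,1)$. Therefore Equation~\eqref{EqSemi} cannot be replaced in Theorem~\ref{ThmFull} by an identity between self-maps of $[0,1)$.

\end{document}
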